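\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\U{{\mathbf U}}
\def\R{{\mathfrak R}}
\def\HH{{\mathcal H}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\diag{\mathrm{diag}}
\def\fchar{\mathrm{char}}
\def\I{\mathrm{Id}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and fixed vectors]
{Hyperelliptic jacobians, unitary groups and fixed vectors of $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Zarhin \cite{ZMRL} showed that in characteristic zero the jacobian of a
hyperelliptic curve
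$$C_f: y^2=f(x),\qquad n=\deg(f)\ge 5,$$
has geometric endomorphism ring $\Z$ whenever the Galois group $\Gal(f)$ is the
full symmetric or alternating group. He then obtained the same conclusion for
three series of much smaller doubly transitive groups: the groups
$\PSL_2(\F_{2^m})$ and the Suzuki groups in \cite{ZTexel}, and the groups
$\U_3(q)=\PSU_3(\F_q)$ with $q=2^m>2$ and $n=q^3+1$ in \cite{ZU3}. In odd
characteristic these theorems allow the jacobian to be supersingular, a
possibility that he later ruled out by a separate argument \cite{ZSt}. See
\cite{ZCl,ZSt} for related results and examples.

The main point of \cite{ZU3} is that the $\U_3(q)$-module of $2$-torsion points
of the jacobian is {\sl very simple} (Definition \ref{vs}). The proof given
there takes the list of irreducible representations of $\SU_3(\F_q)$ in
characteristic $2$, which comes from Steinberg's tensor product theorem, and
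determines which of those of $2$-power dimension are defined over $\F_2$. This
is done by computing traces when $q\ge 8$ and by consulting a table of Brauer
characters when $q=4$. The proof also uses the Brauer--Nesbitt theorem and the
classification of subgroups of $\U_3(q)$. The later papers \cite{ZCl,ZSt} quote
the very simplicity from \cite{ZU3}, and we know of no other proof.

In this note we prove the theorem of \cite{ZU3} without any of these tools, and
for all $q=2^m>2$ at once. Besides textbook facts about jacobians and Hermitian
forms, we use only the theorems of Sylow, Schur--Zassenhaus, Wedderburn and
Skolem--Noether.

The idea is that a Sylow $2$-subgroup fixes exactly one non-zero vector in the
module. In any decomposition of the module as a tensor product this vector must
therefore be a pure tensor, and this forces one of the factors to be
one-dimensional. No other representation of the group has to be known. The
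argument is Step 3 of the proof of Theorem \ref{criterion}. The reductions that
lead to it, from endomorphisms to very simplicity and from very simplicity to
tensor products, are due to Zarhin \cite{ZMRL,ZTexel}; we include short proofs
of both.

\section{Main result}

Let $K$ be a field of characteristic different from $2$, with algebraic closure
$K_a$. For a separable polynomial $f\in K[x]$ of degree $n\ge 5$, denote by
$\R_f\subset K_a$ its set of roots, on which $\Gal(f)$ acts faithfully. Denote
by $J(C_f)$ the jacobian of $C_f$. Endomorphisms of abelian varieties are always
taken over $K_a$. An abelian variety is {\sl supersingular} if it is isogenous
over $K_a$ to a power of a supersingular elliptic curve.

\begin{thm}[Zarhin \cite{ZU3}]
\label{main}
Let $q=2^m$ with $m>1$, and let $f\in K[x]$ be separable of degree $n=q^3+1$.
If $\Gal(f)$ has a subgroup isomorphic to $\U_3(q)$, then either
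$\End(J(C_f))=\Z$, or $\fchar(K)>0$ and $J(C_f)$ is supersingular.
\end{thm}

\begin{rem}
In the March 2001 text of \cite{ZU3} the theorem is printed with
$n=2^{3m+1}+1$, while the introduction and the proof have $n=2^{3m}+1$. The
former is a misprint, and the statement would be false with it. Indeed, put
$K=\C(t)$, $N=q^3+1$ and
$$h=x^{N-1}\bigl(N-(N-1)x\bigr),\qquad f=\frac{h(h-1)(h-t)}{x^{N-1}(x-1)^2}.$$
Then $f$ is separable of degree $2q^3+1$, and $\Gal(f)$ is the monodromy group
of $h$. This group is transitive of degree $N$ and contains an $(N-1)$-cycle and
a transposition, so it is ${\mathbf S}_N\supset\U_3(q)$. However, $C_f$ covers
the elliptic curve $v^2=u(u-1)(u-t)$ via $u=h(x)$.
\end{rem}

The proof of Theorem \ref{main} is completed in \S\ref{final}.

\section{Permutation modules, fixed vectors and very simplicity}
\label{modules}

Let a finite group $G$ act on a set $B$ of odd cardinality $n\ge 3$. The subsets
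of $B$ of even cardinality, added by symmetric difference, form an
$\F_2[G]$-module $Q_B$ of dimension $n-1$.

\begin{defn}[\cite{ZTexel}]
\label{vs}
An $\F_2[G]$-module $V$ is {\sl very simple} if $\F_2\cdot\I$ and
$\End_{\F_2}(V)$ are the only subalgebras of $\End_{\F_2}(V)$ that contain $\I$
and are stable under conjugation by $G$.
\end{defn}

We use two elementary facts about finite-dimensional spaces over $\F_2$. First,
a $2$-group acting linearly on a non-zero space fixes a non-zero vector, because
the number of non-zero vectors is odd. Second, a non-zero pure tensor
$x\otimes y$ determines $x$ and $y$, because $\F_2^*=\{1\}$.

\begin{thm}
\label{criterion}
Suppose that
\begin{enumerate}
\item[(i)] $G$ acts trivially on every $G$-set with fewer than $n$ elements;
\item[(ii)] some $2$-subgroup $U$ of $G$ fixes a point $a\in B$ and is
transitive on $B\setminus\{a\}$.
\end{enumerate}
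Then the $G$-module $V=Q_B$ is very simple.
\end{thm}

\begin{proof}
By (ii) the action of $G$ on $B$ is non-trivial, so by (i) it is transitive.
For $b\in B$ put $v_b=B\setminus\{b\}\in V$. These vectors form one $G$-orbit,
and they span $V$ because $v_b+v_c=\{b,c\}$ for $b\ne c$. By (ii),
\begin{equation}
\label{fixed}
v_a \text{ is the only non-zero vector of $V$ fixed by } U.
\end{equation}

{\bf Step 1.} {\sl $V$ is simple and $\End_G(V)=\F_2$.}
By \eqref{fixed}, a non-zero submodule contains $v_a$, and hence all the $v_b$.
Likewise, a $G$-endomorphism sends $v_a$ to $0$ or to $v_a$, and hence is $0$ or
$\I$.

{\bf Step 2.} {\sl Let $R\subset\End_{\F_2}(V)$ be a $G$-stable subalgebra
containing $\I$. Then $V$ is a tensor product $X\otimes Y$ of $G$-modules, with
$R=\End_{\F_2}(X)\otimes\I$.}

The radical $N$ of $R$ is nilpotent and $G$-stable, so $NV$ is a proper
submodule of $V$. Thus $N=0$ and $R$ is semisimple. Its center $E$ is a product
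of finite fields acting faithfully on $V$, so $\dim E\le\dim V<n$. There are
$\dim E$ ring homomorphisms from $E$ to an algebraic closure of $\F_2$, and they
separate the elements of $E$. By (i), $G$ permutes them trivially. Hence $G$
commutes with $E$, and $E=\F_2$ by Step 1.

By Wedderburn's theorems $R$ is a matrix algebra over $\F_2$, so we may write
$V=X\otimes Y$ with $R=\End_{\F_2}(X)\otimes\I$. Let $g\in G$. By the
Skolem--Noether theorem, $g$ acts on $R$ as conjugation by some
$\alpha(g)\otimes\I$. Since the centralizer of $R$ is
$\I\otimes\End_{\F_2}(Y)$, the element $g$ acts on $V$ as
$\alpha(g)\otimes\beta(g)$ for some $\beta(g)$. The two factors are unique, so
$\alpha$ and $\beta$ are representations of $G$.

{\bf Step 3.} {\sl Either $X$ or $Y$ is one-dimensional.}
Choose non-zero $U$-fixed vectors $x\in X$ and $y\in Y$. By \eqref{fixed},
$x\otimes y=v_a$. Applying $G$, we see that every $v_b$ is a pure tensor
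$x_b\otimes y_b$, and uniqueness of the factors gives $gx_b=x_{gb}$. Therefore
$$V\to X,\qquad S\mapsto\sum_{b\in S}x_b$$
is a homomorphism of $G$-modules. By Step 1 it is injective or zero. If it is
injective, then $\dim Y=1$ and $R=\End_{\F_2}(V)$. If it is zero, then taking
$S=\{a,b\}$ shows that $x_b=x$ for all $b$. Since the $v_b$ span $V$, we get
$V=x\otimes Y$, so $\dim X=1$ and $R=\F_2\cdot\I$.
\end{proof}

\begin{rem}
Step 1 is the customary use of Sylow-fixed vectors, familiar from the
Curtis--Richen theory of groups with a split $BN$-pair \cite{Curtis,Richen}.
Step 2 is a condensed form of Zarhin's version of Clifford theory
(\cite[\S 7]{ZTexel}, \cite{ZCl}).
\end{rem}

\section{Unitary groups and Hermitian curves}
\label{unitary}

In this section $q=2^m>2$ and $G=\SU_3(\F_q)$. The hypotheses of Theorem
\ref{criterion} are supplied by the following classical fact.

\begin{thm}
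\label{degree}
Let $G$ act transitively on a set $\Omega$ with more than one element. Then some
$2$-subgroup of $G$ has an orbit of length $q^3$ in $\Omega$, and
$\#\Omega>q^3$.
\end{thm}

This can be read off from Hartley's classification of the subgroups of
$\U_3(q)$ (\cite{Hartley}, \cite[Th. 6.5.3]{GLS}), as is done in \cite{ZU3}. A
reader content with that may pass to \S\ref{final}. We give a direct proof.

We first recall the standard description of $G$ (see \cite[Ch. 10]{Taylor}).
Write $\bar x=x^q$, let $e_1,e_2,e_3$ be the standard basis of $\F_{q^2}^3$, and
take the Hermitian form
$$(v,w)=v_1\bar w_3+v_2\bar w_2+v_3\bar w_1.$$
The Hermitian curve $\HH$ is the set of the $q^3+1$ isotropic one-dimensional
subspaces, and $G$ is doubly transitive on it. The stabilizer of
$\infty=\langle e_1\rangle$ is $U\rtimes T$. Here $T$ is the diagonal subgroup
of $G$, of order $q^2-1$, and $U$ consists of the $q^3$ matrices
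$$u(x,y)=\begin{pmatrix}1&\bar x&y\\0&1&x\\0&0&1\end{pmatrix},
\qquad y+\bar y=x\bar x.$$
The group $U$ is simply transitive on $\HH\setminus\{\infty\}$. For $a\in\HH$
let $U_a$ be the conjugate of $U$ that fixes $a$. The groups $U_a$ generate $G$.
As $\#\HH$ is odd, every non-trivial $2$-subgroup of $G$ lies in exactly one of
them.

Since $u(x,y)^2=u(0,x\bar x)$, the involutions of $U$ are the $u(0,y)$ with
$y\in\F_q^*$, and they are central in $U$. So an involution $t\in G$ fixes
exactly one point $c\in\HH$, and $t-\I$ has image $c$ and kernel $c^\perp$.

Two distinct points of $\HH$ span a non-degenerate plane $\ell$, called a
{\sl secant}, which contains $q+1$ points of $\HH$. Let $L_\ell$ be the group of
elements of $G$ that act as the identity on $\ell^\perp$. An involution lies in
$L_\ell$ if and only if its fixed point lies in $\ell$. For
$\ell=\langle e_1,e_3\rangle$ the group $L_\ell$ is $\SL_2(\F_q)$ in the basis
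$e_1,e_3$, and its subgroup fixing both $\infty$ and $\langle e_3\rangle$ is
$$D=\{\diag(\lambda,1,\lambda^{-1})\mid\lambda\in\F_q^*\}\ne\{1\}.$$
A non-identity element of $D$ has three distinct eigenvalues, so it fixes no
other point of $\HH$. In particular, $T$ has exactly two fixed points in $\HH$.

\begin{lem}
\label{generate}
If a subgroup $H\subset G$ meets every $U_a$ non-trivially, then $H=G$.
\end{lem}

\begin{proof}
The groups $H\cap U_a$ are the Sylow $2$-subgroups of $H$. So they all have the
same order and contain the same number $r\ge1$ of involutions.

{\sl Suppose that $r>1$.} We count the involutions that interchange two points,
a standard device in the theory of strongly embedded subgroups (cf.
\cite{Bender}). Put $P=H\cap U$ and $N=H\cap UD$. Conjugation by
$\diag(\lambda,1,\lambda^{-1})$ sends $u(0,y)$ to $u(0,\lambda^2y)$. Hence $N/P$
acts freely on the $r$ involutions of $P$, and $\#N\le r\,\#P$.

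For $b\ne\infty$, let $\ell$ be the secant through $\infty$ and $b$, and let
$D_b$ be the subgroup of $L_\ell$ fixing both points. It is conjugate to $D$
under $U$, and its non-identity elements fix only $\infty$ and $b$. So the sets
$D_b\setminus\{1\}$ are disjoint subsets of $UD\setminus U$. If an involution
$t$ interchanges $\infty$ and $b$, then the image of $t-\I$ lies in $\ell$, so
$t\in L_\ell$. The product of two such involutions lies in $D_b$, so $H$
contains at most $\#(H\cap D_b)$ of them. Altogether $H$ has $q^3r$ involutions
that move $\infty$, whence
$$q^3(r-1)\le\sum_{b\ne\infty}\bigl(\#(H\cap D_b)-1\bigr)
\le\#N-\#P\le(r-1)\,\#P.$$
Thus $\#P=q^3$. So $H$ contains every $U_a$, and $H=G$.

{\sl Suppose that $r=1$.} Let $t_b$ be the involution of $H$ that fixes
$b\in\HH$. We shall reach a contradiction by adding these matrices.

Let $\ell$ be a secant and $M=H\cap L_\ell$. The centralizer of an involution in
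$\SL_2(\F_q)$ is an elementary abelian Sylow $2$-subgroup. So the Sylow
$2$-subgroups of $M$ are the $q+1$ groups $\langle t_b\rangle$ with
$b\subset\ell$, and each is its own normalizer. Thus $\#M=2(q+1)$. This is twice
an odd number, so $M$ has a subgroup $M_0$ of order $q+1$, and the other coset
consists of the $q+1$ involutions $t_b$. The operator $\sum_{s\in M_0}s$ is the
identity on $\ell^\perp$. It vanishes on $\ell$, because its values are fixed by
$M_0$ and a non-identity element of odd order in $\SL_2(\F_q)$ has no eigenvalue
$1$. Multiplying by an involution of $M$, we get
\begin{equation}
\label{projection}
\sum_{b\subset\ell}t_b=\pi_\ell,
\end{equation}
where $\pi_\ell$ is the orthogonal projection onto $\ell^\perp$.

The secants through $\infty$ are the $q^2$ planes $\ell=(xe_1+e_2)^\perp$ with
$x\in\F_{q^2}$, and for them
$$\pi_\ell(v)=(v_2+\bar xv_3)(xe_1+e_2).$$
Each of $1,x,x^q,x^{q+1}$ has sum zero over $\F_{q^2}$, since $q+1<q^2-1$. So
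the sum of the $\pi_\ell$ over all secants through $\infty$ is zero. By
transitivity of $G$ the same holds at any point $a\in\HH$. Now add
\eqref{projection} over the secants through $a$. The term $t_a$ occurs $q^2$
times and every other $t_b$ occurs once, so $\sum_{b\ne a}t_b=0$. Hence
$t_a=\sum_{b\in\HH}t_b$ does not depend on $a$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $H\ne G$ be the stabilizer of a point $\omega\in\Omega$. By Lemma
\ref{generate}, $H\cap U_a=\{1\}$ for some $a$, so the orbit $U_a\omega$ has
length $q^3$.

Suppose that this orbit is all of $\Omega$. Then $G=HU_a$, so $H$ is transitive
on $\HH$ and has order $(q^3+1)(q^2-1)$. For each $b\in\HH$ the stabilizer $H_b$
is therefore a complement to $U_b$ in $G_b$. By the Schur--Zassenhaus theorem it
is conjugate to $T$, so it fixes exactly one point $b'\ne b$ of $\HH$. Comparing
orders, $H_{b'}=H_b$. Hence the pairs $\{b,b'\}$ partition $\HH$, which is
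impossible because $\#\HH$ is odd.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{final}

The group $G=\SU_3(\F_q)$ acts non-trivially on $\R_f$ through
$\U_3(q)\subset\Gal(f)$. By Theorem \ref{degree}, every non-trivial orbit of $G$
on any set has at least $n=q^3+1$ elements, and some $2$-subgroup has an orbit
of length $n-1$ in $\R_f$. So the $G$-module $Q_{\R_f}$ is very simple, by
Theorem \ref{criterion}.

Put $J=J(C_f)$, $g=\dim J=(n-1)/2$ and $\Lambda=\End(J)$. Since $n$ is odd,
$C_f$ has a single point $P_\infty$ at infinity. The map sending $S$ to the
class of the divisor $\sum_{\alpha\in S}\bigl((\alpha,0)-P_\infty\bigr)$ is an
isomorphism from $Q_{\R_f}$ onto the $2$-torsion subgroup $J[2]$ of $J(K_a)$
\cite[Ch. IIIa, \S 2]{Tata}, and it commutes with $\Aut(K_a/K)$.

The group $\Lambda$ is free abelian of finite rank \cite[\S 19]{AV}. Since
$\fchar(K)\ne2$, an endomorphism that kills $J[2]$ is divisible by $2$. So
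$R=\Lambda/2\Lambda$ is a subalgebra of $\End_{\F_2}(J[2])$. As $J$ is defined
over $K$, this subalgebra is stable under conjugation by $\Aut(K_a/K)$, hence by
$\Gal(f)$, hence by $G$. By very simplicity, $\Lambda$ has rank $1$ or $4g^2$.
In the first case $\Lambda=\Z$.

In the second case, let $V_2(J)$ be the rational $2$-adic Tate module, which has
dimension $2g$. The natural injection
$\Lambda\otimes\Q_2\to\End_{\Q_2}(V_2(J))$ \cite[\S 19]{AV} is bijective by
dimension, so $\Lambda\otimes\Q$ is a central simple $\Q$-algebra. Hence $J$ is
isogenous over $K_a$ to a power of a simple abelian variety $A$, and
$\End(A)\otimes\Q$ is a division algebra with center $\Q$ and dimension
$(2\dim A)^2$. A division algebra with center $\Q$ that carries a positive
involution, here the Rosati involution, has dimension $1$ or $4$
\cite[\S 21]{AV}. So $A$ is an elliptic curve whose endomorphism algebra is a
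quaternion algebra. This means that $\fchar(K)>0$ and $A$ is supersingular
\cite[\S 22]{AV}, and therefore $J$ is supersingular. \qed

\end{document}
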